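\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

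\title[Vertex-primitive $2$-arc-transitive digraphs]{Vertex-primitive $2$-arc-transitive digraphs of simple groups with unbounded valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Praeger asked in 1990 for finite vertex-primitive $2$-arc-transitive digraphs other than directed cycles, and Giudici and Xia reduced their classification to almost simple groups. Only one family has been known for these groups, with valency $6$ and vertex-stabiliser $A_6$. If the vertex-stabiliser is almost simple, then its socle is known to be $A_6$, $M_{12}$, $\Sp_4(2^f)$ or $\POm_8^+(q)$. We prove that all four types occur. In particular, neither the valency of the digraph nor the rank of the simple group is bounded, and there can be arbitrarily many such digraphs with the same order and valency.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{digraph} $\Gamma$ is a finite set of vertices with an irreflexive antisymmetric relation $\rightarrow$, and an \emph{$s$-arc} is a walk $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$. For $G\leqslant\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} if the $s$-arcs form a single $G$-orbit, and \emph{$G$-vertex-primitive} if $G$ is primitive on the vertices. The \emph{valency} of such a digraph is the number of out-neighbours of a vertex.

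Praeger's problem~\cite{Praeger} of finding a vertex-primitive $2$-arc-transitive digraph of valency at least $2$ stood from 1990 until 2017. It was solved by Giudici, Li and Xia~\cite{GLX2017}, whose digraphs have valency $6$ and admit $\PSL_3(p^2)$ with vertex-stabiliser $A_6$. Giudici and Xia~\cite{GX} then showed that every such digraph is a direct power either of an explicit digraph of diagonal type, or of a $G$-vertex-primitive $(G,2)$-arc-transitive digraph with $G$ almost simple.

The almost simple case has since been studied one family at a time. There are no vertex-primitive $3$-arc-transitive actions of linear groups~\cite{GLX2019}, alternating groups~\cite{PWY,CCG}, symplectic groups~\cite{CGPsp} or exceptional groups~\cite{CGPsz,YC,CY}. Yin, Feng and Xia~\cite{YFX} proved that the first digraph in~\cite{GLX2017}, on $30758154560$ vertices, is the smallest $2$-arc-transitive example. To our knowledge, however, no second family for an almost simple group has been found. This leaves a basic question.

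\begin{que}\label{que}
Are there $G$-vertex-primitive $(G,2)$-arc-transitive digraphs with $G$ almost simple, apart from those in~\cite{GLX2017}? Is their valency bounded?
\end{que}

When the vertex-stabiliser is almost simple too, there is a short list of candidates. It comes from~\cite[Proposition~3.3]{GLX2019}; see also~\cite[Lemma~3.3]{YFX}.

\begin{thm}[Giudici--Li--Xia]\label{GLX}
If $\Gamma$ is a connected $(G,2)$-arc-transitive digraph and $G_v$ is almost simple, then the socle of $G_v$ is $A_6$, $M_{12}$, $\Sp_4(2^f)$ with $f\geqslant2$, or $\POm_8^+(q)$.
\end{thm}

The last two types are among the cases left open by Chen, Chen, Giudici, Li, Praeger and Xia~\cite[Theorem~1.3]{CCG} for alternating and symmetric groups, and only the first type has been realised in a primitive group. We show that the other three are realised in simple classical groups. This answers both parts of Question~\ref{que}.

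\begin{thm}\label{main}
In each of the following cases there is an $L$-vertex-primitive $(L,2)$-arc-transitive digraph of valency $d$ with vertex-stabiliser $H$.
\begin{enumerate}[{\rm(a)}]
\item $L=\POm^+_{q^4}(p)$, $H=\Sp_4(q).f$ and $d=q^2(q^2-1)/2$. Here $q=2^f$ for any $f\geqslant4$, and $p$ is any prime, sufficiently large in terms of $q$, such that $p\equiv1\pmod{8(q^2+1)}$ and $q+1$ is a nonsquare modulo $p$.
\item $L=\POm^+_{32340}(q)$, $H=\POm_8^+(q).2^2$ and $d=q^3(q^4-1)$. Here $q$ is a power of a prime $p\geqslant17$, and either $q$ is a square or $p\equiv1\pmod{120120}$.
\item $L=\PSL_{44}(p)$ or $\PSU_{44}(p)$, $H=M_{12}$ and $d=12$. For each of the two types of $L$, the prime $p$ runs over a set of positive density.
\end{enumerate}
\end{thm}

For $f\geqslant4$ the integer $q+1$ is not a square and is coprime to $8(q^2+1)$. By quadratic reciprocity and Dirichlet's theorem, each $f$ in~(a) therefore gives infinitely many groups $L$. Moreover, each of these groups gives many digraphs.

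\begin{thm}\label{many}
For $L$, $H$ and $d$ as in Theorem~$\ref{main}${\rm(a)}, there are at least $2^{q^2/(4f)-5}$ pairwise nonisomorphic such digraphs. The full automorphism group of each is almost simple with socle $L$.
\end{thm}

As in~\cite{GLX2017}, we look for a maximal subgroup $H$ of $L$ that is the product of two proper subgroups conjugate in $L$. For the socles in Theorem~\ref{GLX} there is a factorisation $H=AA^\sigma$ with $\sigma$ an outer automorphism. The difficulty is that $L$ must fuse $A$ with $A^\sigma$ without inducing $\sigma$, since an element inducing $\sigma$ would enlarge $H$. For~(a) and~(b) we find orthogonal modules $V$ on which $\sigma$ acts as an isometry outside $\pm\Omega(V)$, and we multiply $\sigma$ into $\Omega(V)$ by an isometry centralising $A$. Using determinants and spinor norms to decide which automorphisms are induced in a classical group is standard~\cite[Chapter~4]{BHR}, and is the linear analogue of the parity calculations in~\cite[Section~3]{CCG}.

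\begin{rem}
Theorem~\ref{main} is not a classification. It covers every group $\Sp_4(2^f)$ in Theorem~\ref{GLX} except $\Sp_4(4)$ and $\Sp_4(8)$. We do not decide whether these two groups, or the groups $\POm_8^+(q)$ with $q$ not as in~(b), occur.
\end{rem}

After the preliminaries in Section~\ref{prelim}, we introduce the three modules and prove maximality in Section~\ref{max}. Section~\ref{spin} contains the spinor norm calculations, and Section~\ref{proofs} deduces both theorems.

\section{Notation and Preliminaries}\label{prelim}

For $H\leqslant L$ and $g\in L$ with $g^{-1}\notin HgH$, the digraph $\Cos(L,H,g)$ has the right cosets of $H$ as vertices, with $Hx\rightarrow Hy$ when $yx^{-1}\in HgH$. Its valency is $|H:H\cap H^g|$. It is $(L,2)$-arc-transitive if and only if $H=(H\cap H^{g^{-1}})(H\cap H^g)$; see~\cite[Lemma~2.4]{GX}. Recall that no group is the product of two conjugate proper subgroups.

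\begin{lem}\label{coset}
Let $L$ be a simple group with an almost simple maximal subgroup $H$. Let $X$ be a maximal subgroup of the socle $T$ of $H$, and let $A=\N_H(X)$. If $g\in L$ and $H=AA^g$, then $H\cap H^g=A^g$, and $\Cos(L,H,g)$ is an $L$-vertex-primitive $(L,2)$-arc-transitive digraph of valency $|H:A|$.
\end{lem}

\begin{proof}
Since $A<H$, we have $g\notin H$. The group $D=H\cap H^{g^{-1}}$ contains $A$. If $T\leqslant D$, then $T^g\leqslant H$, so $T^g=T$ and $g\in\N_L(T)=H$, which is false. Hence $D\cap T=X$, and so $D=A$ and $H\cap H^g=A^g$. If $g^{-1}=h_1gh_2$ with $h_1,h_2\in H$, then $A=(A^g)^{h_2}$, contrary to $H=AA^g$. Thus the digraph is defined and has the stated properties.
\end{proof}

The factorisations we need can be found in~\cite{LPS}.

\begin{lem}\label{fact}
In each of the following cases, $X$ is maximal in $T$ and $T=XX^\sigma$.
\begin{enumerate}[{\rm(a)}]
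\item $T=\Sp_4(q)$ with $q\geqslant4$ even, $X=\Sp_2(q^2).2$, and $\sigma$ is an automorphism interchanging the two classes of maximal parabolic subgroups.
\item $T=\POm_8^+(q)$, $X=\Omega_7(q)$, and $X^\sigma$ is the image of $X$ under a triality automorphism.
\item $T=M_{12}$, $X=M_{11}$, and $\sigma$ is an outer automorphism.
\end{enumerate}
\end{lem}

Let $V$ carry a nondegenerate symmetric bilinear form $b$ in characteristic not $2$. For a nondegenerate subspace $W$, let $\disc W$ be its Gram determinant modulo squares, and let $c_W$ act as $-1$ on $W$ and as $1$ on $W^\perp$. We normalise the spinor norm $\theta=\theta_b$ so that $\theta(c_W)=\disc W$. It is multiplicative over orthogonal sums, and over a finite field $\Omega(V)=\SO(V)\cap\ker\theta$. For the standard form, a permutation matrix has spinor norm $1$ or $2$.

\begin{lem}\label{zass}
Suppose that the field is $\Q$, and let $x$ be an isometry of finite order with $(-1)$-eigenspace $E$. Let $D$ be an invertible self-adjoint operator commuting with $x$, and put $b'(u,v)=b(Du,v)$. Then $\theta_{b'}(x)=\theta_b(x)\det(D|_E)$.
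\end{lem}

\begin{proof}
Zassenhaus' formula~\cite{Zas} reads $\theta(x)=\disc E\cdot\det\bigl(\frac{1+x}{2}\big|_{V/E}\bigr)$, and only the first factor depends on the form.
\end{proof}

For a bipartite graph $\Delta$, give the rational vector spaces on its edges and on its vertices their standard forms. Let $\partial$ send each edge to the sum of its ends, and put $Z(\Delta)=\ker\partial$.

\begin{lem}\label{trees}
Let the two parts of $\Delta$ consist of $a$ vertices of valency $k$ and $b$ vertices of valency $l$. Let $I$ be the $a\times b$ incidence matrix, and suppose that $II^{\mathsf T}$ has eigenvalues $kl>\lambda_2\geqslant\dots\geqslant\lambda_a$. Then
\[
\dim Z(\Delta)=ak-a-b+1\quad\text{and}\quad
\disc Z(\Delta)=a^{-1}l^{\,b-a+1}\prod_{i=2}^a(kl-\lambda_i).
\]
\end{lem}

\begin{proof}
The graph is connected because $kl$ is a simple eigenvalue. Orienting all edges from one part to the other identifies $Z(\Delta)$ with the space of flows. This gives the dimension, and shows that the discriminant is the number of spanning trees~\cite{BHN}. Apply the Matrix-Tree Theorem and eliminate the $b$ vertices of valency $l$ from the Laplacian. The number of spanning trees is then $l^b$ times a cofactor of $k-l^{-1}II^{\mathsf T}$. This matrix is symmetric with zero row sums, so its cofactors equal $a^{-1}\prod_{i\geqslant2}(k-\lambda_i/l)$.
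\end{proof}

Now let $L$ be a simple classical group with natural module $V$ of dimension at least $13$, and let $\overline V$ be obtained by extending scalars to the algebraic closure. By Aschbacher's theorem~\cite[Theorem~1.2.1]{KL}, each maximal subgroup of $L$ is in one of the geometric classes $\cC_1,\dots,\cC_8$ or in the class $\mathcal S$. A member of $\mathcal S$ is almost simple, and a covering group of its socle is absolutely irreducible on $V$. Also $V$ is not a twist of the natural module of that socle by an automorphism.

\begin{lem}\label{asch}
Let $T<L$ be nonabelian simple, with perfect preimage $\widehat T$ in $\GL(V)$. Then $\N_L(T)$ is maximal in $L$ provided that:
\begin{enumerate}[{\rm(i)}]
\item $\widehat T$ is irreducible, primitive and tensor indecomposable on $\overline V$;
\item $T$ lies in no member of $\cC_5$, $\cC_6$, $\cC_7$ or $\cC_8$;
\item $T$ is not a proper subgroup of the socle $Y$ of a member of $\mathcal S$.
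\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a maximal subgroup containing $\N_L(T)$. As $\widehat T$ is perfect, (i) excludes $\cC_1,\dots,\cC_4$. So $M\in\mathcal S$ by~(ii). The socle of $M$ contains $T$, and equals $T$ by~(iii). Hence $M=\N_L(T)$.
\end{proof}

In the next lemma, a \emph{degree} is the dimension of a nontrivial irreducible projective representation over an algebraically closed field. Parts~(a) and~(b) follow from~\cite{LaS}, part~(c) from~\cite[Proposition~5.4.11]{KL}, and part~(d) from Tits' lemma~\cite[(1.6)]{Seitz73}.

\begin{lem}\label{deg}
\begin{enumerate}[{\rm(a)}]
\item In nondefining characteristic, every degree of $\Sp_4(q)$ with $q\geqslant4$ even is at least $q(q-1)^2/2$, and every degree of $\POm_8^+(q)$ with $q\geqslant17$ exceeds $q^4$.
\item In nondefining characteristic, every degree of a simple classical group of dimension $k\geqslant13$ is at least $2^{k/2}$. For each $n$, only finitely many simple groups have degree $n$ in some nondefining characteristic.
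\item In defining characteristic, every degree of a simple classical group of dimension $k>248$, other than that of a twist of the natural module, is at least $k(k-1)/2-2$.
\item No proper nonabelian simple subgroup of a simple group of Lie type in characteristic $p$ contains a Sylow $p$-subgroup.
\end{enumerate}
\end{lem}

We also use that an exceptional group of Lie type has a degree at most $248$ in defining characteristic, and that elements of sporadic groups have order at most $119$.

\section{On maximal subgroups of classical groups}\label{max}

The three hypotheses in this section correspond to the three parts of Theorem~\ref{main}.

\begin{hyp}\label{hypA}
Let $q=2^f$ and $p$ be as in Theorem~\ref{main}(a), and let $T=\Sp_4(q)$. Let $\Delta$ be the incidence graph of the points and totally isotropic lines of $\F_q^4$, on which $\Aut(T)$ acts. Then $V_\Q=Z(\Delta)$ is the Steinberg module of $T$, of dimension $n=q^4$. Its character $\chi$ satisfies $\chi(x)=\pm|\C_T(x)|_2$ for $x$ of odd order and vanishes elsewhere on $T$; see~\cite[Chapter~6]{Carter}. Let $V$ be the reduction modulo $p$ of the lattice of integral vectors in $V_\Q$. As $p$ is large, $V$ is nondegenerate. Put $L=\POm(V)$.
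\end{hyp}

\begin{lem}\label{maxA}
Under Hypothesis~$\ref{hypA}$, the group $\N_L(T)$ is maximal in $L$.
\end{lem}

\begin{proof}
We verify the conditions of Lemma~\ref{asch}. Put $m=q(q-1)^2/2\geqslant1800$, and note that $n<m(m-3)/2$. As $p\nmid|T|$, the module $\overline V$ is irreducible. It is primitive because $T$ has no proper subgroup of $2$-power index~\cite{Gur}. It is tensor indecomposable by Lemma~\ref{deg}(a), since $n<m^2$. This also excludes $\cC_7$, as $T$ cannot permute $4f$ or fewer tensor factors nontrivially. The classes $\cC_5$ and $\cC_8$ are empty.

Suppose that $T$ lies in a member of $\cC_6$. Then $T$ normalises an absolutely irreducible extraspecial group $R$ of order $2^{1+8f}$, and acts on $E=R/Z(R)$. Coset representatives for $Z(R)$ in $R$ form a basis of $\mathrm{End}(V)$, which $T$ permutes up to sign. Hence
\begin{equation}\label{cliff}
\chi(x)^2=|\C_E(x)|\quad\text{for all $x\in T$ of odd order.}
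\end{equation}
A proper minimal submodule of $E$ would be totally isotropic or nondegenerate for the commutator form. It would make $\overline V$ imprimitive or tensor decomposable, respectively. So $E$ is irreducible.

By Steinberg's tensor product theorem, an absolutely irreducible constituent of $E$ is a tensor product of $k$ distinct twists of the natural module by automorphisms of $T$. If it is fixed by exactly $j$ field automorphisms, then $j$ divides $k$ and $8f=4^kf/j$. This forces $j=k=2$. So, up to an automorphism of $T$, the constituent is $U\otimes U^{(r)}$, where $U$ is the natural module and $r^2=q$. Let $a$ generate $\F_q^\times$, and let $x\in T$ have the four distinct eigenvalues $a^{\pm1},a^{\pm r}$ on $U$. Then $\chi(x)=\pm1$, but $x$ has eigenvalue $1$ on $U\otimes U^{(r)}$. This contradicts~\eqref{cliff}.

Now suppose that $T<Y$ as in Lemma~\ref{asch}(iii). Since $T$ has an element of order $q^2+1\geqslant257$, the group $Y$ is not sporadic. If $Y$ is of Lie type in odd characteristic, then by Lemma~\ref{deg}(a) it is classical of dimension at least $m$, contrary to Lemma~\ref{deg}(b) or~(c). So $Y$ is alternating or of Lie type in characteristic $2$. By Lemma~\ref{deg}(b) it belongs to a finite list depending only on $q$. As $p$ is large, $V$ therefore lifts to a complex irreducible representation of a covering group of $Y$.

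If $Y=A_k$, then $k>m$, and the only complex degree of $Y$ below $k(k-3)/2$ is that of the deleted permutation module. Then $T$ is transitive on $k=q^4+1$ points, although $q^4+1$ does not divide $|T|$. Finally let $Y$ have characteristic $2$. By the classification of characters of prime power degree~\cite{MZ}, a complex degree of $Y$ which is a power of $2$ equals $|Y|_2$, with exceptions only for some small groups having no element of order $257$ or more. Hence $|Y|_2=q^4=|T|_2$, contrary to Lemma~\ref{deg}(d).
\end{proof}

\begin{hyp}\label{hypB}
Let $q$ and $p$ be as in Theorem~\ref{main}(b). Let $\mathbf D$ be the split adjoint group of type $D_4$, with outer nodes labelled $1,3,4$. Put $H=\mathbf D(q)$ and $T=H'=\POm_8^+(q)$, so that $H/T\cong2^2$. Let $\sigma$ be the standard graph involution interchanging nodes $3$ and $4$. Let $V_R$ be the Weyl module over $R=\Z[1/30030]$ with highest weight
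\[
\lambda=\omega_1+3\omega_3+3\omega_4=(4,3,3,0).
\]
Its rank is $n=32340$ by Weyl's formula. As $\lambda$ is in the root lattice, $V_R$ is a $\mathbf D$-module with an invariant symmetric form. For the highest root $\alpha_0$ we have $\langle\lambda+\rho,\alpha_0^\vee\rangle=12$. So $V_R$ is irreducible modulo every prime greater than $13$ by~\cite[II.5.6]{Jan}, and we may scale the form to be unimodular over $R$. Put $V=V_R\otimes\F_q$ and $L=\POm(V)$.
\end{hyp}

\begin{lem}\label{maxB}
Under Hypothesis~$\ref{hypB}$, the group $\N_L(T)$ is maximal in $L$.
\end{lem}

\begin{proof}
The weight $\lambda$ is $p$-restricted. By Steinberg's theorems, $\overline V$ is irreducible for $T$ and is isomorphic to none of its twists by nontrivial field automorphisms. This excludes $\cC_5$. The classes $\cC_6$ and $\cC_7$ are empty as $n$ is not a proper power, and $\cC_8$ is empty too. By Lemma~\ref{deg}(a), every proper subgroup of $T$ has index greater than $q^4>n+2$, so $\overline V$ is primitive.

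A tensor product of two nontrivial restricted irreducible modules for the simply connected group of type $D_4$ is reducible. Indeed, if $(x_i)$ and $(x^i)$ are dual bases of its simple Lie algebra, then $\sum x_i\otimes x^i$ is a nonscalar endomorphism. Hence, in a tensor decomposition of $\overline V$ for the covering group of $T$, the Steinberg factors of the two tensor factors would involve different Frobenius twists. The highest weight of $\overline V$ would then have at least two nonzero $p$-adic digits, which is false.

Suppose that $T<Y$ as in Lemma~\ref{asch}(iii). As $p^{12}$ divides $|T|$, the group $Y$ is not sporadic. An alternating group containing $T$ acts on more than $n+2$ points, and so has no degree as small as $n$; see~\cite[Proposition~5.3.7]{KL}. By Lemma~\ref{deg}(a) and~(b), $Y$ is therefore of Lie type in characteristic $p$. The representation extends to the corresponding simple algebraic group $\mathbf Y$.

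We claim that $T$ lies in a connected simple subgroup $\mathbf X\leqslant\mathbf Y$ of type $D_4$. For exceptional $\mathbf Y$, this holds by~\cite[Theorem~1 and Corollary~5]{LS} because $p\geqslant17$. Let $\mathbf Y$ be classical. Being irreducible on $\overline V$, the group $T$ lies in no proper parabolic subgroup of $\mathbf Y$. So the natural module of $\mathbf Y$ is a direct sum of irreducible modules for the covering group of $T$, and the sum is orthogonal if there is a form. Each summand extends to a self-dual module for the simply connected group of type $D_4$, which preserves the same form. The claim follows.

The triples $(\mathbf X,\mathbf Y,\overline V)$ with $\mathbf X$ a proper connected irreducible subgroup, and $\overline V$ tensor indecomposable and not a twist of the natural module of $\mathbf Y$, are classified by Seitz and Testerman~\cite[Theorem~1 and Table~1]{Seitz87},~\cite{Tes}. For $\mathbf X$ of type $D_4$ and $p\geqslant17$, the only ones have $\mathbf Y$ of type $A_7$ and $\overline V$ an exterior power of dimension $28$ or $56$. Hence $\mathbf X=\mathbf Y$. Since $\overline V$ is a twist of a restricted module and is written over $\F_q$, it follows that $|Y|_p\leqslant q^{12}=|T|_p$. This contradicts Lemma~\ref{deg}(d).
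\end{proof}

\begin{hyp}\label{hypC}
Let $T=M_{12}$ and $\widehat T=2.M_{12}$. By~\cite{Atlas}, $\widehat T$ has two faithful irreducible characters $\chi$ and $\overline\chi$ of degree $44$. They have field of values $\Q(\sqrt{-5})$ and are interchanged by the outer automorphism. Nonconjugate subgroups $M_{11}$ of $T$ lift to subgroups $X_1,X_2\cong M_{11}$ of $\widehat T$, and $\chi$ restricts on each to the unique irreducible character of $M_{11}$ of degree $44$.

Embed $\widehat T$ in $\SU_{44}(\mathbb C)$ with character $\chi$ and algebraic entries. Some matrix $g$ with algebraic entries conjugates $X_1$ to $X_2$, and by Schur's lemma we may rescale it to lie in $\SU_{44}(\mathbb C)$. Let $F\subset\mathbb C$ be a Galois number field containing all these entries. Let $p$ be a large prime lying below a prime of $F$ whose Frobenius element is the identity or complex conjugation. By Chebotarev's theorem, each alternative holds for a set of primes of positive density. Reduction maps $\langle\widehat T,g\rangle$ into $\SL_{44}(p)$ or $\SU_{44}(p)$, respectively. Let $L$ be the corresponding simple group and $V$ its natural module.
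\end{hyp}

\begin{lem}\label{maxC}
Under Hypothesis~$\ref{hypC}$, the group $T$ is maximal in $L$.
\end{lem}

\begin{proof}
As $p\nmid|\widehat T|$, the module $\overline V$ is irreducible and not self-dual. This excludes $\cC_5$ and $\cC_8$, whose members here are symplectic or orthogonal. The classes $\cC_6$ and $\cC_7$ are empty. No proper subgroup of $T$ has index dividing $44$, and every degree of $T$ in characteristic $p$ is at least $10$. So $\overline V$ is primitive and tensor indecomposable.

Suppose that $T<Y$ as in Lemma~\ref{asch}(iii). If $Y$ is not of Lie type in characteristic $p$, then as $p$ is large, a covering group of $Y$ has a nonreal complex irreducible character of degree $44$. By the tables in~\cite{HM}, no such $Y$ contains $M_{12}$ properly. So $Y$ has characteristic $p$. As $\overline V$ is not self-dual, the algebraic group has type $A_l$, $E_6$, or $D_l$ with $l\geqslant5$ odd, and $l\geqslant9$ in the first case because $T<Y$. By~\cite{Lub}, the only irreducible modules of dimension $44$ for these groups are twists of the natural module of $A_{43}$, a contradiction.

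Thus $\N_L(T)$ is maximal. It equals $T$, since the outer automorphism moves $\chi$.
\end{proof}

\section{Spinor norms of graph automorphisms}\label{spin}

Assume Hypothesis~\ref{hypA} for the next three lemmas. Let $\mathcal P$ and $\mathcal L$ be the sets of points and lines, and put
\[
N=|\mathcal P|=|\mathcal L|=(q+1)(q^2+1),\qquad h=q(q^2+1)/2.
\]
Note that $h$ is even. For nonzero rationals, write $x\sim y$ if $x/y$ is a square times a product of primes dividing $2(q^2+1)$. Thus $N\sim q+1$.

Let $I$ be the point-line incidence matrix. The collinearity graph of this generalised quadrangle is strongly regular, and accordingly $II^{\mathsf T}$ has eigenvalues
\begin{equation}\label{eig}
(q+1)^2,\ 2q,\ 0\quad\text{with multiplicities}\quad 1,\ h+q^2,\ h.
\end{equation}
Let $K\leqslant\Q^{\mathcal P}$ be its kernel.

We have $\Aut(T)=T\langle\gamma\rangle$, where $\gamma$ has order $2f$ and interchanges $\mathcal P$ and $\mathcal L$, and $\gamma^2$ squares the coordinates with respect to a symplectic basis. Write $f=2^ef'$ with $f'$ odd. Put $\sigma=\gamma^{f'}$ and $\phi=\sigma^2$, so that $\phi$ is a field automorphism of order $2^e$.

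\begin{lem}\label{even}
The fixed space of $\phi$ on $K$ has even dimension.
\end{lem}

\begin{proof}
Let $\alpha\colon x\mapsto x^r$ be a field automorphism of even order with fixed field $\F_r$. We first show that $\alpha$ has trace $r^2$ on $K$.

Take the symplectic form to be $x_1y_2+x_2y_1+x_3y_4+x_4y_3$, and let $\varepsilon$ be the canonical additive character of $\F_q$. The number of vectors $x$ perpendicular to $x^\alpha$ is $q^{-1}\sum_{t\in\F_q}S(t)^2$, where
\[
S(t)=\sum_{a,b\in\F_q}\varepsilon\bigl(t(ab^r+a^rb)\bigr)=q\,\bigl|\{a\in\F_q\mid ta=t^ra^{r^2}\}\bigr|.
\]
Here $S(0)=q^2$. Since $r^2-1$ divides $q-1$, we have $S(t)=qr^2$ for exactly $(q-1)/(r+1)$ nonzero values of $t$, and $S(t)=q$ for the others. So there are $q^3+q(q-1)(r^3-r^2+r)$ such vectors, and they give
\[
N_1=q^2+q+1+q(r^3-r^2+r)
\]
points. Also $\alpha$ fixes $N_0=r^3+r^2+r+1$ points. The trace of $\alpha II^{\mathsf T}$ is therefore
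\[
N_1+qN_0=(q+1)^2+2q(r^3+r).
\]
By~\eqref{eig}, $\alpha$ has trace $r^3+r$ on the $2q$-eigenspace, and hence trace $N_0-1-(r^3+r)=r^2$ on $K$.

As $K$ is rational, the same holds for every generator of $\langle\alpha\rangle$. So on the nonidentity elements of $\langle\phi\rangle$, the character of $K$ agrees with the permutation character on $\F_q^2$. If $\phi$ has $k$ cycles on $\F_q^2$, then the required dimension is
\[
k+2^{-e}(h-q^2)=k+2^{f-e-1}(q-1)^2.
\]
Now $\phi$ acts on $\F_q^2$ as an element of the perfect group $\GL_{2f}(2)$. It is thus an even permutation of a set of even size, and $k$ is even. Finally $f-e-1\geqslant1$ because $f\geqslant4$.
\end{proof}

\begin{lem}\label{sigma}
On $V_\Q$ we have $\det\sigma=1$ and $\theta(\sigma)\sim q+1$. Moreover $\disc V_\Q\sim1$.
\end{lem}

\begin{proof}
By Lemma~\ref{trees} and~\eqref{eig},
\[
\disc V_\Q=N^{-1}(q+1)(q^2+1)^{h+q^2}(q+1)^{2h}\sim1.
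\]

The automorphism $\gamma$ fixes an edge of $\Delta$ and an edge opposite to it. Deleting the $q^4$ edges opposite to the first leaves a spanning tree, so $V_\Q$ projects isomorphically onto the span of these $q^4$ edges. They are permuted by $\gamma$ in the same way as the elements of a $\gamma$-invariant Sylow $2$-subgroup of $T$. For $j$ dividing $2f$, the group $\C_T(\gamma^j)$ is $\mathrm{Sz}(2^j)$ or $\Sp_4(2^{j/2})$, and so $\gamma^j$ fixes $4^j$ of them. Hence $\gamma$ has the cycle type of the cyclic shift on $\F_4^{2f}$. This shift lies in $\GL_{4f}(2)$ and is therefore even. So $\det\gamma=\det\sigma=1$.

Let $M$ be the adjacency matrix of $\Delta$ and put $D=\partial\partial^*=(q+1)+M$. The kernel of $D$ is spanned by $z=\sum_{x\in\mathcal P}x-\sum_{\ell\in\mathcal L}\ell$. With $b$ the standard form, $\partial^*$ is an equivariant isometry from $z^\perp$, with the form $b(Du,v)$, onto $V_\Q^\perp$. On the whole edge space and the whole vertex space, $\sigma$ is a permutation matrix. Since $z^\sigma=-z$ and $b(z,z)=2N$, Lemma~\ref{zass} gives
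\[
\theta(\sigma|_{V_\Q})\sim\theta(\sigma|_{V_\Q^\perp})\sim N\det(D|_E),
\]
where $E$ is the $(-1)$-eigenspace of $\sigma$ on $z^\perp$.

The all-ones vector is fixed by $\sigma$, so by~\eqref{eig} the eigenvalues of $M$ on $E$ lie in $\{0,\pm\sqrt{2q}\}$. Write $E=E_0\perp E_1$ with $E_0=E\cap\ker M$. The eigenvalues of $D$ on $E_1$ are among $q+1\pm\sqrt{2q}$, two positive algebraic integers with product $q^2+1$. Hence $\det(D|_{E_1})\sim1$. Next, $\ker M=K\oplus K^\sigma$, so
\[
E_0=\{y-y^\sigma\mid y\in K,\ y^\phi=y\}.
\]
This has even dimension by Lemma~\ref{even}, and $D$ is the scalar $q+1$ on it. Therefore $\det(D|_E)\sim1$ and $\theta(\sigma|_{V_\Q})\sim N\sim q+1$.
\end{proof}

Identify $\F_q^4$ with $\F_{q^2}^2$, the symplectic form being the trace of the determinant. The semilinear group $A=\SL_2(q^2).(2f)$ is then the normaliser in $T\langle\gamma^2\rangle$ of $X=\Sp_2(q^2).2$, and $AT=T\langle\gamma^2\rangle$. It preserves the set $\Sigma$ of one-dimensional $\F_{q^2}$-subspaces. These are $q^2+1$ lines in $\mathcal L$ which partition $\mathcal P$.

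\begin{lem}\label{spread}
There is an $A$-invariant subspace $W$ of $V_\Q$ of even dimension with $\disc W\sim q+1$.
\end{lem}

\begin{proof}
Let $\Delta'$ be obtained from $\Delta$ by deleting the vertices in $\Sigma$, and put $W=Z(\Delta')\leqslant V_\Q$. The graph $\Delta'$ has $N$ points of valency $q$ and $N-q^2-1$ lines of valency $q+1$. Its incidence matrix $I'$ satisfies $I'I'^{\mathsf T}=II^{\mathsf T}-(q+1)P$, where $P$ is the orthogonal projection onto the functions that are constant on each line in $\Sigma$.

A point is collinear with exactly one point of each line not containing it. So if $y$ is in the image of $P$ and has sum $0$, then $II^{\mathsf T}y=(q+1)y+qy-y=2qy$. With~\eqref{eig}, this shows that $I'I'^{\mathsf T}$ has eigenvalues
\[
q(q+1),\ q-1,\ 2q,\ 0\quad\text{with multiplicities}\quad1,\ q^2,\ h,\ h.
\]
By Lemma~\ref{trees}, $\dim W=q^4-q^3-q$ and
\[
\disc W=N^{-1}(q+1)^{-q^2}(q^2+1)^{q^2}(q^2-q)^h(q^2+q)^h\sim N\sim q+1.\qedhere
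\]
\end{proof}

We turn to Hypothesis~\ref{hypB}. Since $\sigma$ fixes $\lambda$, it acts on $V_R$ as an involution fixing a highest weight vector. For $i\in\{1,3,4\}$, let $\mathbf K_i\cong\SO_7$ be the centraliser in $\mathbf D$ of the standard graph involution fixing node $i$. Triality permutes these three groups cyclically, and $\mathbf K_3^\sigma=\mathbf K_4$.

\begin{lem}\label{D4}
Under Hypothesis~$\ref{hypB}$, the following hold.
\begin{enumerate}[{\rm(a)}]
\item $\sigma$ is an isometry of $V_R$ with determinant $-1$.
\item $V_R$ has a $\mathbf K_3$-invariant orthogonal direct summand $W$ of odd rank.
\item $\N_L(T)=H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the twisted character formula~\cite[Satz~9]{Jan73}, the trace of $\sigma$ is the dimension of the irreducible $\Sp_6(\mathbb C)$-module with highest weight $(4,3,3)$. This is
\[
\frac{(7^2-5^2)(7^2-4^2)(5^2-4^2)\cdot7\cdot5\cdot4}{720}=1386.
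\]
So the $(-1)$-eigenspace has odd rank $(32340-1386)/2=15477$. As the invariant form is unique up to scalars, $\sigma$ multiplies it by $\pm1$. The sign $-1$ would make both eigenspaces totally isotropic, and the trace would be $0$. Hence $\sigma$ is an isometry.

(b) Interchanging the labels $1$ and $3$ turns $\mathbf K_3$ into the standard $\SO_7$, and turns $\lambda$ into $3\omega_1+\omega_3+3\omega_4=(5,2,2,1)$. By the branching rule~\cite[Section~8.1]{GW}, in characteristic $0$ the restriction to $\mathbf K_3$ is multiplicity-free, with the highest weights $\mu$ below. The last row gives the Casimir eigenvalue $\mu_1(\mu_1+5)+\mu_2(\mu_2+3)+\mu_3(\mu_3+1)$.
\[
\begin{array}{c|cccccccc}
\mu_1\mu_2\mu_3&221&222&321&322&421&422&521&522\\\hline
\text{dimension}&378&294&1617&1386&4550&4095&10395&9625\\
\text{Casimir}&26&30&36&40&48&52&62&66
\end{array}
\]
The Casimir operator is self-adjoint and defined over $R$, and $36$ differs from each other eigenvalue by a unit of $R$. So the $36$-eigenspace $W$ is an orthogonal direct summand of rank $1617$.

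(c) Let $t\in\F_q$ be a nonsquare. The three nontrivial cosets of $T$ in $H$ contain the elements $\eta_i(t)$, where $\eta_1,\eta_3,\eta_4$ are the fundamental coweights at the outer nodes. Opposite weight spaces of $V$ are dual, so $\theta(\eta_i(t))=t^{e_i}$ with
\[
e_i=\sum_{\langle\nu,\eta_i\rangle>0}\langle\nu,\eta_i\rangle\equiv\frac12\sum_\nu\langle\nu,\eta_i\rangle^2\pmod2.
\]
Here $\nu$ runs over the weights of $V$ with multiplicity. The last expression is the value at $\eta_i$ of a quadratic form invariant under the Weyl group. The $\eta_i$ have equal length, so $e_1\equiv e_3\equiv e_4\pmod 2$. As the product of the three cosets is trivial, every $e_i$ is even. Since $\mathbf D$ is connected, it follows that $H\leqslant\Omega(V)$.

By Steinberg's theorems, the automorphisms of $T$ that fix the isomorphism class of $V$ are those in $H\langle\sigma\rangle$. By Schur's lemma, the normaliser of $T$ in $\GO(V)$ is thus $\{\pm1\}\times H\langle\sigma\rangle$. As $n$ is even, both $\sigma$ and $-\sigma$ have determinant $-1$, and~(c) follows.
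\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~$\ref{main}$]
(a) Assume Hypothesis~\ref{hypA}, let $H=T\langle\gamma^2\rangle$, and take $X$, $A$ and $W$ as in Lemma~\ref{spread}. Write $\sigma$ and $c_W$ as products of rational reflections. For large $p$ these expressions reduce modulo $p$, and so do the spinor norms. Since $p\equiv1\pmod{8(q^2+1)}$, every prime dividing $2(q^2+1)$ is a square modulo $p$, whereas $q+1$ is not.

By Lemma~\ref{sigma}, $\disc V$ is a square. As $4$ divides $n$, the space $V$ has plus type and $-1\in\Omega(V)$. By Lemmas~\ref{sigma} and~\ref{spread}, both $\sigma$ and $c_W$ lie in $\SO(V)\setminus\Omega(V)$. The group $H$ is generated by squares, so it lies in $\Omega(V)$. The normaliser of $T$ in $\GO(V)$ is $\{\pm1\}\times H\langle\sigma\rangle$. Hence $\N_L(T)=H$, and $H$ is maximal in $L$ by Lemma~\ref{maxA}.

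Put $g=c_W\sigma\in\Omega(V)$. As $c_W$ centralises $A$, we have $A^g=A^\sigma\leqslant H$. By Lemma~\ref{fact}(a),
\[
AA^g\supseteq AXX^\sigma=AT=H.
\]
Lemma~\ref{coset} now gives the required digraph, of valency $|T:X|=q^2(q^2-1)/2$.

(b) Assume Hypothesis~\ref{hypB}. The conditions on $q$ ensure that $-1,2,3,5,7,11,13$, and hence all units of $R$, are squares in $\F_q$. In particular $V$ has plus type. By Lemmas~\ref{maxB} and~\ref{D4}(c), $H$ is maximal in $L$.

Take $W$ as in Lemma~\ref{D4}(b) and put $g=c_W\sigma$, which has determinant $1$. The $(-1)$-eigenspaces of $c_W$ and $\sigma$ are orthogonal direct summands of the unimodular module $V_R$, so their discriminants are units of $R$. Hence $g\in\Omega(V)$.

Let $A=\mathbf K_3(q)\cong\SO_7(q)$ and $X=A\cap T\cong\Omega_7(q)$. Then $A=\N_H(X)$ is the stabiliser in $H$ of a nonsingular point in one of the $8$-dimensional projective representations, and it has index $q^3(q^4-1)$. Moreover $A^g=A^\sigma=\mathbf K_4(q)$ is the image of $A$ under a triality. Triality permutes the three subgroups of order $2$ in $H/T$ cyclically, so $AT\neq A^gT$. By Lemma~\ref{fact}(b),
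\[
AA^g=AXX^gA^g=ATA^g=H,
\]
and Lemma~\ref{coset} applies.

(c) Assume Hypothesis~\ref{hypC}. By Lemma~\ref{maxC}, $H=T$ is maximal in $L$. The image of $g$ in $L$ conjugates a subgroup $A\cong M_{11}$ of $T$ to one in the other class. So $H=AA^g$ by Lemma~\ref{fact}(c), and Lemma~\ref{coset} gives a digraph of valency $12$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{many}$]
Keep the notation of part~(a) above. Let $\psi$ be one of the $q^2/2$ irreducible characters of degree $q^2-1$ of $X'=\SL_2(q^2)$. On the nonidentity elements of a cyclic subgroup $C$ of order $q^2+1$, we have $\psi=-(\xi+\overline\xi)$ for a nontrivial character $\xi$ of $C$. These elements are regular in $T$, and $\chi$ takes the value $1$ on them. The product $\chi\psi$ vanishes on all other nonidentity classes of $X'$. Hence
\[
\langle\chi|_{X'},\psi\rangle=\frac{q^4(q^2-1)}{q^2(q^4-1)}-\frac1{2(q^2+1)}\sum_{1\neq x\in C}\bigl(\xi(x)+\overline\xi(x)\bigr)=1.
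\]

The characters $\psi$ are real and $p\equiv1\pmod{q^2+1}$. So they are afforded by mutually orthogonal nondegenerate subspaces of $V$, whose sum is a proper subspace. As $|A:X'|=2f$, the group $A$ has at least $q^2/(4f)$ orbits on these subspaces. Changing signs on unions of orbits gives an elementary abelian $2$-subgroup of $\GO(V)$ that centralises $A$ and does not contain $-1$. Its intersection $Q$ with $\Omega(V)$ embeds in $L$ and has order at least $2^{q^2/(4f)-2}$. For each $x\in Q$ we have $A^{xg}=A^g$, so Lemma~\ref{coset} applies to $\Gamma_x=\Cos(L,H,xg)$.

These digraphs are distinct. Indeed, suppose that $yg=h_1xgh_2$ with $x,y\in Q$ and $h_1,h_2\in H$. Then $A^g=H\cap H^{yg}=(A^g)^{h_2}$, so $h_2\in\N_H(A^g)=A^{xg}$. It follows that $yx^{-1}\in\C_H(A)=Z(A)=1$.

By the Sims conjecture, proved in~\cite{CPSS}, the order of a vertex-stabiliser in the primitive group $\Aut(\Gamma_x)$ is bounded in terms of $d$. Hence so is $|\Aut(\Gamma_x):L|$. For large $p$, the simple group $L$ therefore has nontrivial core and is normal in $\Aut(\Gamma_x)$. Its centraliser is trivial because $\N_L(H)=H$. Thus $\Aut(\Gamma_x)$ is almost simple with socle $L$.

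Consequently every isomorphism from $\Gamma_x$ to $\Gamma_y$ normalises $L$. Each isomorphism class then contains at most $|\Out(L)|=8$ of the digraphs $\Gamma_x$, so there are at least $|Q|/8\geqslant2^{q^2/(4f)-5}$ classes.
\end{proof}

\end{document}
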